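\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\cav}{cav}

\title{How Much Diversity Does It Take to Stop Propaganda?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An autocrat broadcasts information to groups of citizens who disagree about which states of the world are good. We determine how far this disagreement can protect them, and how much of it is needed. Holding each group's own prospects fixed, the least support to which any society can hold the autocrat is exactly what he obtains by hiding the truth in a list of fabricated stories. For a large random society with $N$ groups and $n$ states, we derive an exact formula for his value, which depends on $N$ and $n$ only through $(\log n)/N$. When interests are purely distributive and this ratio is large, diversity gives no protection: one broadcast does as well as a private message to every group. When the ratio is small, and a simple condition on citizens' attitudes holds, his only optimal policy is to tell the whole truth. For an unpopular autocrat facing single-peaked attitudes, we give a necessary and sufficient condition for diversity to be able to eliminate the gain from manipulation.
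\end{abstract}

\section{Introduction}

An autocrat who controls the media addresses everyone at once. A story meant for one part of the population is also heard by the rest. This suggests that a diverse society should be hard to mislead, which may help explain why media freedom varies so much among the regimes that Guriev and Treisman (2019) call informational autocracies. Gitmez and Molavi (2022) make the idea precise. In a Bayesian persuasion model with a good state and a bad state, they show that the autocrat manipulates less when citizens' thresholds for supporting him are more dispersed.

In that model citizens agree about what counts as good news. They differ only in how much of it they need. Many social divisions are of another kind. A tariff, a land reform or a war helps some groups and hurts others, and what the autocrat knows is who will gain. There are then many states, and each group ranks them in its own way. It becomes harder to find a message that suits everyone, but there are also many more messages to choose from. This paper determines which force prevails.

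Our first result finds the most that diversity can achieve. Fix each group's own prospects, and vary how the groups' interests are aligned across states. In every such society the autocrat can use a \emph{list policy}: he publishes several complete accounts of events, one true and the rest drawn at random, together with the odds that each is the true one. Theorem~\ref{thm:floor} shows that the best list policies guarantee exactly the infimum, over all these societies, of his optimal value. They require no knowledge of who benefits in which state.

Our main result, Theorem~\ref{thm:main}, solves the autocrat's problem in a large society with randomly drawn interests. With $N$ groups and $n$ states, the problem reduces to an ordinary persuasion problem about the component of the state that the groups have in common. The new value function is given by an explicit variational formula that depends on $N$ and $n$ only through
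\[
\kappa=\frac{\log n}{N}.
\]
The reason is that an autocrat with many states to choose from need not draw his false stories at random. He can select them so that they hurt the same groups, or complementary groups, as suits him. The number $\kappa$ is his budget of statistical dependence per false story. When interests are purely distributive, his value rises continuously with $\kappa$, from the floor of Theorem~\ref{thm:floor} to the value of sending every group its own private message. It reaches that ceiling at a finite $\kappa$.

Our third result says when diversity produces truthful media. Let each group either gain or lose, with gains no more likely than losses, and let $v$ be the distribution function of citizens' thresholds, with a single-peaked density. When all groups' interests coincide, full disclosure is optimal only if $v(x)\le x$ for all $x$. Theorem~\ref{thm:truth} shows that diversity can eliminate the gain from manipulation if and only if the much weaker condition
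\[
v(x)+v(1-x)\le 1\qquad\text{for all }x
\]
holds. Under a strict version of this condition, $C\log n$ independent groups suffice, with high probability, to make full disclosure the \emph{unique} optimal policy. The order $\log n$ cannot be improved.

\paragraph{Related Literature.}
We build on Kamenica and Gentzkow (2011) and on Gitmez and Molavi (2022), whose model is a special case of ours. Kolotilin, Mylovanov and Zapechelnyuk (2022) and Curello and Sinander (2026) derive comparative statics when the sender's payoff depends on one posterior mean. The latter also show that, without this assumption, comparative statics that hold for every prior exist only in trivial cases. We work outside the one-mean setting and ask different questions: what the sender's value is, and when he discloses everything. Our treatment of heterogeneous priors follows Alonso and C\^amara (2016a). Alonso and C\^amara (2016b) show that a politician can exploit disagreement among voters. That one audience can discipline what is said to another goes back to Farrell and Gibbons (1989); see also Goltsman and Pavlov (2011).

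Public persuasion with many receivers and many states is computationally hard in the worst case (Dughmi and Xu, 2017; Xu, 2020; Castiglioni, Celli and Gatti, 2020). To our knowledge, its value in large random instances has not been characterized before. We borrow two devices from the algorithmic literature. One is the approximation of a posterior by a small sample (Alth\"ofer, 1994; Cheng et al., 2015). The other is planting the true state among draws from the prior, which Dughmi and Xu (2016) use to compute recommendations. Here the sample itself is the message. Theorem~\ref{thm:floor} is a correlation-robustness result in the spirit of Carroll (2017). Babichenko et al.\ (2022) and Sapiro-Gheiler (2021) study other forms of robustness to the receiver's preferences.

Le Treust and Tomala (2019) obtain a mutual-information constraint on persuasion from a noisy channel. Our sender's channel is unrestricted, and the constraints arise because states are scarce. Our Lemma~\ref{lem:cover} is a version of the multivariate covering lemma (El Gamal and Kim, 2011, Lemma 8.2; Liu, Yassaee and Verd\'u, 2019), adapted so that all states are used evenly, as Bayes' rule requires. Lemma~\ref{lem:circle} uses the circle method of Katona (1972). It extends to convex--concave payoffs the bound on weighted Bernoulli sums that Liggett (1977) derived from the Erd\H{o}s--Ko--Rado theorem; see also Fokkink, Meester and Pelekis (2020).

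As in Gehlbach and Sonin (2014), the autocrat commits to an editorial policy. We maintain this assumption throughout.

\section{Setup}\label{sec:setup}

\subsection{The Model}

A \emph{society} consists of a finite set of states $\Theta$, a prior $P$ held by the autocrat, and finitely many groups of citizens. Group $g$ has mass $w_g$, and the masses sum to one. In state $\theta$, the regime delivers to group $g$ an \emph{outcome} $x_g(\theta)$ in a finite set $\X$.

Citizens within a group differ in their preferences and beliefs. A citizen of type $(u,\ell)$ in group $g$ earns $u(x_g(\theta))$ if she supports the autocrat and zero otherwise. Her prior is proportional to $P(\theta)\ell(x_g(\theta))$, where $\ell>0$. The distribution of types is the same in every group. Groups can hold idiosyncratic priors, since the weight a group attaches to a state can be made part of its outcome.

\paragraph{Timing.}
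The autocrat first commits to a \emph{policy}, which assigns to each state a distribution over finitely many public messages. The state and the message are then drawn. Finally, citizens update their beliefs and decide whether to support him.

\medskip
Let $\mu\in\Delta(\Theta)$ be the posterior that a message induces from the prior $P$, and let $\mu_g=\sum_\theta\mu(\theta)\delta_{x_g(\theta)}\in\Delta(\X)$. By Bayes' rule, a citizen in group $g$ supports the autocrat if and only if $\sum_x\mu_g(x)\ell(x)u(x)\ge0$. Write $v(\mu_g)$ for the share of types for which this holds. Total support is
\[
S(\mu)=\sum_g w_g\,v(\mu_g).
\]
We assume that $v:\Delta(\X)\to[0,1]$ is continuous. Theorems~\ref{thm:floor} and~\ref{thm:main} use no other property of $v$. We write $\|\cdot\|$ for the $\ell_1$ norm, and fix a concave, nondecreasing modulus of continuity $\omega$ of $v$. Logarithms are natural.

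The autocrat maximizes $\E\,\varphi(S(\mu))$, where $\varphi:[0,1]\to\mathbb R$ is continuous and nondecreasing. His \emph{value} $V$ is the maximum over policies. Except in Section~\ref{sec:large} we take $\varphi(s)=s$. For a function $f$ on a simplex, $\cav f(\pi)$ is the supremum of $\sum_l\lambda_lf(\nu_l)$ over all finite convex combinations $\sum_l\lambda_l\nu_l=\pi$.

\subsection{Profiles and Lists}

To isolate the alignment of interests, we hold fixed what the groups have in common. A \emph{profile} consists of a finite set of \emph{labels} $\Z$, a full-support distribution $\pi\in\Delta(\Z)$, and distributions $F_z\in\Delta(\X)$ for $z\in\Z$. A society \emph{has this profile} if its states can be labeled so that the label $z(\theta)$ has distribution $\pi$ and each $x_g(\theta)$ has conditional distribution $F_z$ given $z(\theta)=z$.

One can think of the label as the regime's competence, and of the rest of the state as determining who benefits. The model of Gitmez and Molavi (2022) is the case $\Z=\X=\{0,1\}$ and $F_z=\delta_z$, and $v'$ is what they call the virtual density. At the other extreme there is a single label. We then say that interests are \emph{purely distributive}, and write $F$ for the one distribution of outcomes.

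\begin{definition}
A \emph{list} consists of labels $z_1,\dots,z_k$ and positive weights $a_1,\dots,a_k$ that sum to one. It \emph{induces} the distribution $\sum_ia_i\delta_{z_i}\in\Delta(\Z)$. A \emph{coupling} for the list is a joint distribution of $(X_1,\dots,X_k)$ with $X_i\sim F_{z_i}$ for each $i$.
\end{definition}

We measure the dependence in a coupling $Q$ by total correlation (Watanabe, 1960). For nonempty $J\subseteq\{1,\dots,k\}$, let $Q_J$ be the law of $X_J=(X_i)_{i\in J}$, let $F_J=\bigotimes_{i\in J}F_{z_i}$, and put
\[
T(X_J)=D(Q_J\,\|\,F_J)=\sum_{i\in J}H(X_i)-H(X_J),
\]
where $D$ is relative entropy and $H$ is entropy.

\begin{definition}
Let $\kappa\in[0,\infty]$. A coupling is \emph{$\kappa$-feasible} if
\begin{equation}\label{eq:feasible}
T(X_J)\le(|J|-1)\,\kappa\qquad\text{for every $J$ with }|J|\ge2 .
\end{equation}
For $\nu\in\Delta(\Z)$, the \emph{list value function} is
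\begin{equation}\label{eq:W}
W_\kappa(\nu)=\sup\ \E\,v\Big(\sum_ia_i\delta_{X_i}\Big),
\end{equation}
where the supremum is over all lists that induce $\nu$ and all their $\kappa$-feasible couplings. With a single label we write $W(\kappa)$.
\end{definition}

At $\kappa=0$ the $X_i$ must be independent. At $\kappa=\infty$ they are unrestricted.

\begin{proposition}\label{prop:W}
\leavevmode
\begin{enumerate}
\item[(a)] $|W_\kappa(\nu)-W_\kappa(\nu')|\le\omega(\|\nu-\nu'\|)$.
\item[(b)] If $\Z=\X$ and $F_z=\delta_z$, then $W_\kappa=v$ for every $\kappa$.
\item[(c)] With a single label, $W(\kappa)=\cav v(F)$ for all $\kappa\ge H(F)$.
\item[(d)] With a single label, restricting the weights to multiples of $1/m$ lowers $W(\kappa)$ by at most $\omega(\sqrt{|\X|/m})$.
\end{enumerate}
\end{proposition}

For a given list, \eqref{eq:W} maximizes a linear function of $Q$ over a convex set. By part (d), $W(\kappa)$ can therefore be computed to any accuracy by finitely many convex programs.

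\section{The Limit of Protection}\label{sec:floor}

A \emph{list policy} is specified by finitely many lists $(a^l,z^l)$, inducing distributions $\nu_l$, and probabilities $\lambda_l$ with $\sum_l\lambda_l\nu_l=\pi$. When the state is $\theta$ and has label $z$, the autocrat picks a pair $(l,i)$ with $z^l_i=z$, each such pair having probability $\lambda_la^l_i/\pi(z)$. He writes $\theta$ in position $i$, and fills every other position $j$ with an independent draw from $P(\cdot\mid z^l_j)$. He publishes $l$ and the completed list, but not $i$. The policy makes no use of the outcomes $x_g$.

\begin{theorem}\label{thm:floor}
Fix a profile. The infimum of the autocrat's value over all societies with this profile is $\cav W_0(\pi)$. For every $\varepsilon>0$, one list policy guarantees him at least $\cav W_0(\pi)-\varepsilon$ in all of these societies.
\end{theorem}

The stories on a list are independent, so each group reads them as independent draws of its own outcome. This is true however the group's interests relate to those of others, and it gives the guarantee. Conversely, suppose that every pattern of interests is present in the population, in the proportions that independent draws would produce. Then any set of stories looks like a random one to a randomly chosen citizen, and the autocrat gains nothing by selecting them. Flooding the public with competing accounts, a practice described by Paul and Matthews (2016), is thus the form that optimal manipulation takes against the most resistant audience.

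The floor falls as the groups have less in common. Call $(\pi',F')$ a \emph{garbling} of $(\pi,F)$ if there is a joint distribution of $(z,z')$ with marginals $\pi$ and $\pi'$ such that $F'_{z'}=\E[F_z\mid z']$.

\begin{corollary}\label{cor:garble}
Garbling the profile weakly lowers $\cav W_0(\pi)$.
\end{corollary}

\section{Information Manipulation in Large Societies}\label{sec:large}

Theorem~\ref{thm:floor} places no limit on the number of groups. We now ask what a given number achieves.

\begin{definition}
A \emph{random society} has $N$ groups of equal mass and $n$ equally likely states with fixed labels. The outcomes $x_g(\theta)\sim F_{z(\theta)}$ are drawn independently across groups and states. All players observe the table of outcomes before the autocrat chooses his policy.
\end{definition}

\begin{theorem}\label{thm:main}
Consider a sequence of random societies in which $N\to\infty$, $n\to\infty$, the distribution of labels converges to $\pi$, and $(\log n)/N\to\kappa\in[0,\infty]$. For every continuous nondecreasing $\varphi$,
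\[
V\ \longrightarrow\ \cav(\varphi\circ W_\kappa)(\pi)\qquad\text{in probability.}
\]
\end{theorem}

The autocrat thus solves a standard persuasion problem about the label, with $W_\kappa$ in place of $v$. By Proposition~\ref{prop:W}(b), the formula reduces to that of the two-state model when the groups' interests coincide.

To see where \eqref{eq:feasible} comes from, suppose the autocrat wants to pool $k$ states whose outcomes have joint distribution $Q$ across groups. A given tuple of states has this pattern with probability about $e^{-NT(X_1,\dots,X_k)}$. He cannot choose the true state, but he can choose the other $k-1$ in about $n^{k-1}=e^{N(k-1)\kappa}$ ways. So the pattern is available for a typical true state only if $T(X_1,\dots,X_k)\le(k-1)\kappa$, and the same must hold for every sublist. The proof shows that these constraints are also sufficient, and that policies that pool very many states do no better than lists of bounded length.

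\begin{corollary}\label{cor:dist}
Suppose interests are purely distributive.
\begin{enumerate}
\item[(a)] $W(\kappa)$ is continuous and nondecreasing on $[0,\infty]$. It equals the floor of Theorem~\ref{thm:floor} at $\kappa=0$, and equals $\cav v(F)$ for $\kappa\ge H(F)$.
\item[(b)] Suppose the autocrat survives if and only if his support is at least $q$. Along the sequence of Theorem~\ref{thm:main}, his maximal probability of survival converges in probability to one if $q<W(\kappa)$, and to zero if $q>W(\kappa)$.
\end{enumerate}
\end{corollary}

The number $\cav v(F)$ is the expected support the autocrat obtains when all groups have identical interests. It is also what he obtains when he can send each group a private message. No society with this profile gives him more. Hence a large society with $N\le(\log n)/H(F)$ groups derives no protection from its diversity, even though its groups' interests are independent. As $N/\log n$ grows, his value passes through every level between this ceiling and the floor.

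\section{Truthful Media}\label{sec:truth}

In this section interests are purely distributive and $\X=\{0,1\}$. Each group gains ($x=1$) with probability $p\in(0,1)$. We identify a belief with the probability of a gain, and assume $v(0)=0$ and $v(1)=1$. Then $v$ can be read as the distribution function of citizens' thresholds, and full disclosure yields support $p$.

Call $v$ \emph{single-peaked} if it is convex on $[0,x^*]$ and concave on $[x^*,1]$ for some $x^*$, and \emph{single-dipped} if it is first concave and then convex. These contain the monolithic and divided cases of Gitmez and Molavi (2022). Define
\[
\gamma(x)=1-v(x)-v(1-x).
\]
The condition $\gamma\ge0$ says that, for each $x$, citizens with thresholds above $1-x$ are at least as numerous as citizens with thresholds at most $x$.

\begin{theorem}\label{thm:truth}
Suppose that $v$ is single-peaked and $p\le1/2$, or that $v$ is single-dipped and $p\ge1/2$.
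\begin{enumerate}
\item[(a)] $W(0)=p$ if and only if $\gamma\ge0$. If $\gamma(x)<0$ for some $x$, a list of two stories beats full disclosure by $p(1-p)|\gamma(x)|$ in every society with this profile.
\item[(b)] Suppose $\gamma>0$ on $(0,1)$ and $p\ne1/2$. For each $\varepsilon\in(0,1)$ there are constants $C,c_0>0$ such that, whenever $n\ge2$ and $N\ge C\log n$, a random society has the following property with probability at least $1-e^{-c_0N}$. Under every optimal policy, with probability at least $1-\varepsilon$, the posterior puts weight greater than $1-\varepsilon$ on a single state.
\item[(c)] Suppose in addition that $v$ has finite one-sided derivatives at the endpoints, with $v'(0)<v'(1)$. Then $C$ and $c_0$ can be chosen so that, with probability at least $1-e^{-c_0N}$, every optimal policy fully reveals the state.
\end{enumerate}
\end{theorem}

When two stories are pooled with weights $x$ and $1-x$, only the groups that gain in one story and lose in the other are affected. In a diverse society, half of them end up with belief $x$ and half with belief $1-x$. The autocrat wins a share $v(x)$ of those who lose in one story, and forfeits a share $1-v(1-x)$ of the equally many who gain in it. Part (a) says that if this trade is never profitable, then no longer list is profitable either.

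\begin{example}
Let $p=0.3$, and let thresholds be normally distributed, truncated to $[0,1]$. If the mode is $0.6$, the hypotheses of part (c) hold for every variance. As the variance vanishes, the autocrat's support in a society with identical interests approaches $0.3/0.6=0.5$. Yet for each variance, once $N\ge C\log n$, with high probability he reveals everything and obtains about $0.3$. If the mode is $0.45$, then $\gamma<0$ on $(0,1)$. For small variance, two equally likely stories give him about $1-0.7^2=0.51$ in every society. In this family, whether diversity can eliminate the gain from manipulation depends only on whether the mode is at least $1/2$. The dispersion of thresholds plays no role.
\end{example}

Combining the theorems gives three regimes.

\begin{corollary}\label{cor:regimes}
Suppose the hypotheses of Theorem~\ref{thm:truth}(c) hold and $\cav v(p)>p$. There are thresholds $0<\kappa_0<\kappa_1\le H(F)$ such that
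\[
W(\kappa)=p\ \text{ for }\kappa\le\kappa_0,\qquad
W(\kappa)=\cav v(p)\ \text{ for }\kappa\ge\kappa_1,
\]
and $W(\kappa)$ lies strictly between these values for $\kappa_0<\kappa<\kappa_1$.
\end{corollary}

\section{Conclusion}

Diversity can do more than moderate propaganda: it can end it. It can also fail completely. Which occurs depends on the number of independent interests relative to the logarithm of the number of stories the regime can tell, and on whether skeptics outnumber the credulous. Since the comparison is logarithmic, a society needs few independent groups relative to the number of possible stories. By the same token, a regime that wants to offset a doubling of their number must square the number of states it can plausibly invoke.

Some questions remain. We rank the autocrat's values, and do not claim that optimal policies at intermediate $\kappa$ are Blackwell ordered. Theorem~\ref{thm:truth} does not cover single-peaked $v$ with $p>1/2$, or single-dipped $v$ with $p<1/2$. Finally, we have no closed form for the best weights when $\gamma$ takes negative values. In the limiting case of a common threshold and $\kappa=0$, the assertion that equal weights are optimal is a conjecture of Cs\'oka (see Fokkink, Meester and Pelekis, 2020), which we do not resolve.

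\appendix
\section{Proofs for Sections \ref{sec:setup} and \ref{sec:floor}}

We repeatedly use the following standard estimate. If $\hat\xi$ is the empirical distribution of $m$ independent draws from a distribution $\xi$ on a finite set $Y$, then
\begin{equation}\label{eq:sample}
\E\|\hat\xi-\xi\|\le\sum_{y}\sqrt{\xi(y)/m}\le\sqrt{|Y|/m}.
\end{equation}
For a posterior $\mu$, we write $\nu_\mu\in\Delta(\Z)$ for the distribution of labels under $\mu$. Note that every sublist of a $\kappa$-feasible coupling is $\kappa$-feasible.

\begin{proof}[Proof of Proposition \ref{prop:W}]
(a) Take a list inducing $\nu$ and a $\kappa$-feasible coupling. Multiply each $a_i$ by $\min\{1,\nu'(z_i)/\nu(z_i)\}$. For each label $z$, add an item with weight $(\nu'(z)-\nu(z))_+$ whose outcome is independent of all others. Drop items of weight zero. The new list induces $\nu'$. Adding an independent variable leaves total correlation unchanged, so the new coupling is $\kappa$-feasible. The measure $\sum_ia_i\delta_{X_i}$ moves by at most $\|\nu-\nu'\|$. Hence $W_\kappa(\nu')\ge W_\kappa(\nu)-\omega(\|\nu-\nu'\|)$, and the claim follows by symmetry.

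(b) Here $X_i=z_i$, so $\sum_ia_i\delta_{X_i}=\nu$.

(c) Since $\sum_ia_i\delta_{X_i}$ has mean $F$, we have $W(\kappa)\le\cav v(F)$. Since $H(X_J)\ge H(F)$, every coupling satisfies $T(X_J)\le(|J|-1)H(F)$, and so is $\kappa$-feasible. Let $F=\sum_l\lambda_l\xi_l$. Draw $l$ with probability $\lambda_l$, draw $X_1,\dots,X_k$ independently from $\xi_l$, and use equal weights. By \eqref{eq:sample}, the objective tends to $\sum_l\lambda_lv(\xi_l)$ as $k\to\infty$.

(d) Given weights $a$ and a feasible coupling, let $\hat a$ be the empirical distribution of $m$ indices drawn from $a$, independently of the $X_i$. Apply \eqref{eq:sample} conditionally on the $X_i$. Replacing $a$ by $\hat a$ lowers the objective by at most $\omega(\sqrt{|\X|/m})$ on average, and hence for some realization of $\hat a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:floor}]
\emph{The guarantee.} Under a list policy, the probability that list $l$ is used, that it is filled with states $t_1,\dots,t_k$, and that the truth is in position $i$ equals
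\[
\lambda_l\,a^l_i\prod_jP(t_j\mid z^l_j).
\]
So list $l$ is used with probability $\lambda_l$, the $t_j$ are independent given $l$, and the posterior is $\sum_ia_i^l\delta_{t_i}$. For every group $g$, given $l$, the outcomes $x_g(t_j)$ are independent with laws $F_{z_j^l}$. Expected support is therefore
\[
\sum_l\lambda_l\,\E\,v\Big(\sum_ia^l_i\delta_{X^l_i}\Big),\qquad X^l_i\sim F_{z^l_i}\text{ independent},
\]
in every society with the profile. The supremum of this expression over list policies is $\cav W_0(\pi)$.

\emph{Tightness.} Let $\Theta=\Z\times\{1,\dots,m\}$, where state $(z,j)$ has label $z$ and probability $\pi(z)/m$. Create one group for each function $x:\Theta\to\X$, with mass $\prod_\theta F_{z(\theta)}(x(\theta))$. For every posterior $\mu$,
\[
S(\mu)=\E\,v\Big(\sum_\theta\mu(\theta)\delta_{X_\theta}\Big)\le W_0(\nu_\mu),
\]
where the $X_\theta\sim F_{z(\theta)}$ are independent. Under any policy $\E\nu_\mu=\pi$, so the value of this society is at most $\cav W_0(\pi)$.

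This society has the profile only approximately, so we correct it. Let $\hat F_{g,z}$ be the conditional law of $x_g$ given label $z$. By \eqref{eq:sample}, $\sum_gw_g\|\hat F_{g,z}-F_z\|\le\sqrt{|\X|/m}$. Append to the state an independent uniform random variable $U$. Use it to define outcomes $x'_g(\theta,U)$ that have conditional law $F_z$ given $z$, and that differ from $x_g(\theta)$ with conditional probability $\frac12\|\hat F_{g,z}-F_z\|$. These can be taken to be step functions of $U$, so the enlarged state space can be taken finite. The new society has the profile exactly.

Fix a policy on the enlarged space. Let $\mu_g$ and $\mu'_g$ be the posterior laws of $x_g$ and $x_g'$. Then $\E\|\mu'_g-\mu_g\|\le2\Pr(x'_g\ne x_g)$. Averaging over $U$ turns the policy into a policy of the original society that induces the same $\mu_g$. By concavity of $\omega$, the new society's value is at most $\cav W_0(\pi)+\omega(\sqrt{|\X|/m})$. Let $m\to\infty$.
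\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:garble}]
Take a society with profile $(\pi,F)$. Append to the state a label $z'$ drawn from its conditional law given $z$. The new society has profile $(\pi',F')$. Its value is unchanged, because outcomes do not depend on $z'$. Apply Theorem~\ref{thm:floor}.
\end{proof}

\section{Proofs for Section \ref{sec:large}}

Write $\kappa_N=(\log n)/N$, and let $\pi_n$ be the distribution of labels. For a tuple $t=(t_1,\dots,t_k)$ of distinct states, let $\hat Q_t$ be the empirical distribution of the $N$ vectors $(x_g(t_1),\dots,x_g(t_k))$. These vectors are independent with law $F_t=\bigotimes_iF_{z(t_i)}$. Observe that
\begin{equation}\label{eq:share}
S\Big(\sum_ia_i\delta_{t_i}\Big)=\E_{\hat Q_t}\,v\Big(\sum_ia_i\delta_{X_i}\Big).
\end{equation}
We use the standard bound on empirical distributions (Cover and Thomas, 2006, Theorem 11.2.1):
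\begin{equation}\label{eq:types}
\Pr\big(D(\hat Q_t\,\|\,F_t)>r\big)\le(N+1)^{|\X|^k}e^{-Nr}.
\end{equation}
Both lemmas below concern the sequence of societies in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:upper}
For every $\varepsilon>0$ there are an integer $m$ and random sets of states $I$, with $|I|/n\to0$ in probability, such that far enough along the sequence
\[
S(\mu)\le W_\kappa(\nu_\mu)+2\varepsilon+m\,\mu(I)\qquad\text{for all }\mu\in\Delta(\Theta).
\]
\end{lemma}

\begin{proof}
Choose $m$ with $\omega(\sqrt{|\X|/m})+\omega(\sqrt{|\Z|/m})\le\varepsilon$. There are finitely many lists whose weights are multiples of $1/m$. We claim that there is $\eta>0$ with the following property, far enough along the sequence. If such a list induces $\nu$, and $Q$ is any distribution on $\X^k$ with
\begin{equation}\label{eq:approx}
D(Q_J\,\|\,F_J)\le(|J|-1)\kappa_N+\eta\qquad\text{for all nonempty }J,
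\end{equation}
then $\E_Q\,v(\sum_ia_i\delta_{X_i})\le W_\kappa(\nu)+\varepsilon$.

If not, there are counterexamples along a subsequence with $\eta\to0$, a fixed list, and $Q$ converging. Relative entropy is lower semicontinuous. So the singletons in \eqref{eq:approx} show that the limit is a coupling, and the other sets show that it is $\kappa$-feasible. Its objective is at least $W_\kappa(\nu)+\varepsilon$, a contradiction.

Let $I$ be the set of states that belong to some tuple $t$ of $k\le m$ distinct states with
\[
D(\hat Q_t\,\|\,F_t)>(k-1)\kappa_N+\eta .
\]
This condition does not depend on the order of $t$. A given state belongs to at most $n^{k-1}=e^{N(k-1)\kappa_N}$ sets of $k$ states. By \eqref{eq:types},
\[
\E|I|/n\le m(N+1)^{|\X|^m}e^{-N\eta}\longrightarrow0 .
\]

Now fix the society and a posterior $\mu$. Let $\hat\mu$ be the empirical distribution of $m$ independent draws from $\mu$. With probability at least $1-m\mu(I)$, no draw lies in $I$. In that case the tuple $t$ of distinct states drawn is such that $\hat Q_t$ satisfies \eqref{eq:approx}. By \eqref{eq:share} and the claim, $S(\hat\mu)\le W_\kappa(\nu_{\hat\mu})+\varepsilon$. Since $0\le W_\kappa$ and $S\le1$, we get
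\[
\E S(\hat\mu)\le\E W_\kappa(\nu_{\hat\mu})+\varepsilon+m\mu(I).
\]
By \eqref{eq:sample}, applied to each group, $S(\mu)\le\E S(\hat\mu)+\omega(\sqrt{|\X|/m})$. By \eqref{eq:sample} and Proposition~\ref{prop:W}(a), $\E W_\kappa(\nu_{\hat\mu})\le W_\kappa(\nu_\mu)+\omega(\sqrt{|\Z|/m})$. The three inequalities give the lemma.
\end{proof}

\begin{lemma}\label{lem:cover}
Fix labels $z_1,\dots,z_k$, numbers $\delta\in(0,1/2)$ and $\eta>0$, and a $(1-2\delta)\kappa$-feasible coupling $Q$. Let $B_1,\dots,B_k$ be disjoint nonrandom sets of states, where the states in $B_i$ have label $z_i$ and $|B_i|/n$ has a positive limit. Then there are random weights $\sigma(t)\ge0$ on $B=B_1\times\dots\times B_k$ such that:
\begin{enumerate}
\item[(i)] $\sigma(t)>0$ only if $\|\hat Q_t-Q\|\le\eta$;
\item[(ii)] $\sum_{t:\,t_i=\theta}\sigma(t)\le1/|B_i|$ for every $i$ and every $\theta\in B_i$;
\item[(iii)] $\sum_t\sigma(t)\to1$ in probability.
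\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in B$ and nonempty $J$, define the likelihood ratio
\[
L_J(t)=\prod_{g=1}^N\frac{Q_J}{F_J}\big((x_g(t_j))_{j\in J}\big),
\]
and write $L(t)$ when $J=\{1,\dots,k\}$. Call the vector $(x_g(\theta))_g$ the \emph{column} of $\theta$. The conditional expectation of $L(t)$ given the columns of $(t_j)_{j\in J}$ is $L_J(t)$. This has mean one, and it equals one if $|J|=1$.

Call $t$ \emph{typical} if $\|\hat Q_t-Q\|\le\eta$ and $L_J(t)\le n^{(1-\delta)(|J|-1)}$ for all $J$ with $|J|\ge2$. Let $\tilde L(t)=L(t)\mathbf 1\{t\text{ is typical}\}$. Then $\E\tilde L(t)$ is the probability that $t$ is typical when its $N$ outcome vectors are drawn independently from $Q$. This probability tends to one. Indeed, the law of large numbers gives $\hat Q_t\to Q$ and $N^{-1}\log L_J\to T(X_J)$. If $\kappa>0$, the last limit is strictly less than $(1-\delta)(|J|-1)\kappa$. If $\kappa=0$, then $Q$ is the product measure and $L_J\equiv1$.

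For $\theta\in B_i$, let $d(\theta)$ be the average of $\tilde L(t)$ over all $t\in B$ with $t_i=\theta$. We show that
\begin{equation}\label{eq:degree}
\E|d(\theta)-1|\to0 .
\end{equation}
The left side is the same for all $\theta\in B_i$. Let $\chi$ be the column of $\theta$. We have $\E[d(\theta)\mid\chi]\le1$ and $\E d(\theta)\to1$, so $\E[d(\theta)\mid\chi]\to1$ in $L^1$.

It remains to bound the conditional variance. Take tuples $t,t'$ that agree exactly on a set of positions $J\ni i$. If $J=\{i\}$, then $\tilde L(t)$ and $\tilde L(t')$ are independent given $\chi$. If $|J|\ge2$, they are independent given the columns in $J$, with the same conditional mean. That mean is at most $L_J(t)\mathbf 1\{L_J(t)\le n^{(1-\delta)(|J|-1)}\}$. Hence
\[
\E[\tilde L(t)\tilde L(t')]\le n^{(1-\delta)(|J|-1)}\,\E L_J(t)=n^{(1-\delta)(|J|-1)} .
\]
Among pairs with $t_i=t'_i=\theta$, the fraction that agree on $J$ is $O(n^{-(|J|-1)})$. Summing over $J$ gives $\E\operatorname{Var}(d(\theta)\mid\chi)=O(n^{-\delta})$, which proves \eqref{eq:degree}.

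Finally, set
\[
\sigma(t)=\frac{\tilde L(t)}{|B|\,\max\{1,d(t_1),\dots,d(t_k)\}} .
\]
Property (i) is immediate. For (ii), the sum is at most $d(\theta)/(|B_i|\max\{1,d(\theta)\})$. For (iii), use
\[
1-\frac1{\max\{1,d_1,\dots,d_k\}}\le\sum_i\Big(1-\frac1{\max\{1,d_i\}}\Big)
\]
to obtain
\[
1\ \ge\ \sum_t\sigma(t)\ \ge\ \frac1{|B_1|}\sum_{\theta\in B_1}d(\theta)-\sum_{i=1}^k\frac1{|B_i|}\sum_{\theta\in B_i}(d(\theta)-1)_+ .
\]
By \eqref{eq:degree}, the right side tends to one in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega_\varphi$ be a concave, nondecreasing modulus of continuity of $\varphi$.

\emph{Upper bound.} Under any policy, $\E\nu_\mu=\pi_n$ and $\E\mu(I)=|I|/n$, where the expectation is over messages. Lemma~\ref{lem:upper} gives
\[
V\le\cav(\varphi\circ W_\kappa)(\pi_n)+\omega_\varphi\big(2\varepsilon+m|I|/n\big).
\]
A concave function on a simplex is continuous at the interior point $\pi$. Pass to the limit and let $\varepsilon\to0$.

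\emph{Lower bound.} Fix $\delta\in(0,1/2)$ and a finite convex combination $\pi=\sum_l\lambda_l\nu_l$ with all $\lambda_l>0$. For each $l$, choose a list $(a^l,z^l)$ inducing $\nu_l$ and a $\kappa$-feasible coupling whose objective is at least $W_\kappa(\nu_l)-\delta$. Let $Q^l$ be the mixture that puts weight $1-2\delta$ on this coupling and $2\delta$ on the independent one. By convexity of relative entropy, $Q^l$ is $(1-2\delta)\kappa$-feasible. Its objective is at least $W_\kappa(\nu_l)-3\delta$.

For each label $z$, the numbers $\lambda_la_i^l$ with $z_i^l=z$ sum to $\pi(z)$. So we can choose pairwise disjoint sets $B^l_i$ of states with label $z_i^l$ such that $|B_i^l|/n\to\lambda_la_i^l$. For each $l$, apply Lemma~\ref{lem:cover} with $\eta=\delta$ to get weights $\sigma_l$. Put $c_l=\min_i|B^l_i|/(na_i^l)$, so that $c_l\to\lambda_l$.

Define a policy with messages $(l,t)$ by giving message $(l,t)$ and state $t_i$ the joint probability $c_la_i^l\sigma_l(t)$. By (ii), the total probability assigned to any state is at most $1/n$. Assign what remains to one residual message. By (iii), the messages with index $l$ have total probability tending to $\lambda_l$, so the probability of the residual message vanishes.

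Message $(l,t)$ induces the posterior $\sum_ia_i^l\delta_{t_i}$. By \eqref{eq:share} and (i), it yields support at least $W_\kappa(\nu_l)-4\delta$. Therefore
\[
V\ge\sum_l\lambda_l\,\varphi(W_\kappa(\nu_l))-\omega_\varphi(4\delta)-o(1)
\]
in probability. Let $\delta\to0$ and take the supremum over convex combinations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
(a) Monotonicity is clear, and the two extreme values come from Theorem~\ref{thm:floor} and Proposition~\ref{prop:W}(c). For continuity, take $\varphi(s)=s$ and let $\kappa_j\to\kappa$ in $[0,\infty]$. By Theorem~\ref{thm:main}, we can choose $N_j,n_j\ge j$ such that $(\log n_j)/N_j\to\kappa$ and the expected value of the $j$th society is within $1/j$ of $W(\kappa_j)$. Applied to this sequence, Theorem~\ref{thm:main} gives $W(\kappa_j)\to W(\kappa)$.

(b) If $q<W(\kappa)$, apply Theorem~\ref{thm:main} to a continuous nondecreasing $\varphi\le\mathbf 1\{s\ge q\}$ with $\varphi(W(\kappa))=1$. If $q>W(\kappa)$, apply it to one with $\varphi\ge\mathbf 1\{s\ge q\}$ and $\varphi(W(\kappa))=0$.
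\end{proof}

\section{Proofs for Section \ref{sec:truth}}

Let $e(x)=v(x)-x$. Then $e(0)=e(1)=0$, $|e|\le1$, and $\gamma(x)=-e(x)-e(1-x)$. For a probability vector $a$, let
\[
\Psi(a)=\E\,e\Big(\sum_ia_iX_i\Big),\qquad X_i\text{ independent Bernoulli}(p).
\]
Thus $W(0)=p+\sup_a\Psi(a)$.

\begin{lemma}\label{lem:circle}
Suppose the hypothesis on $v$ and $p$ in Theorem~\ref{thm:truth} holds and $\gamma\ge0$. Then $\Psi(a)\le0$ for every $a$. If also $\gamma>0$ on $(0,1)$ and $p\ne1/2$, then for every $\varepsilon\in(0,1)$ there is $\delta>0$ such that $\Psi(a)\le-\delta$ whenever $\max_ia_i\le1-\varepsilon$.
\end{lemma}

\begin{proof}
In the single-dipped case, replace $e(x)$ by $e(1-x)$, $X_i$ by $1-X_i$, and $p$ by $1-p$. This changes neither $\Psi$ nor $\gamma$. So we may assume that $p\le1/2$ and that $e$ is convex on $[0,x^*]$ and concave on $[x^*,1]$.

\emph{Step 1: $e(x)/x$ is nondecreasing on $(0,1/2]$.} On $(0,x^*]$ this follows from convexity and $e(0)=0$. Suppose $x^*<1/2$. By concavity and $e(1)=0$, the ratio $e(x)/(1-x)$ is nondecreasing on $[x^*,1)$. It is nonpositive on $[x^*,1/2]$, because $e(1/2)=-\gamma(1/2)/2\le0$. Multiplying it by the positive decreasing function $(1-x)/x$ therefore gives a nondecreasing function there.

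\emph{Step 2: an inequality on the circle.} Place the weights $a_i$ at arbitrary points $U_i$ of the circle $\mathbb R/\mathbb Z$. Let $y(s)$ be the total weight in the arc $[s,s+p)$, so that $\int_0^1y(s)\,ds=p$. Let $y_0=\max_sy(s)$ and $b=\min\{1-y_0,1/2\}$. We claim that
\begin{equation}\label{eq:circle}
\int_0^1e(y(s))\,ds\le-p\min_{x\in[1/2,\,1-b]}\gamma(x).
\end{equation}
Rotate the circle so that $y(0)=y_0$. For $s\in[p,1-p]$, the arc at $s$ is disjoint from the arc at $0$, so $y(s)\le\min\{y_0,1-y_0\}\le b$. The remaining arcs form pairs, at $s$ and $s-p$ for $s\in(0,p)$. The two arcs of a pair are disjoint, so their weights sum to at most one.

If $b=0$, all the weight lies in $[0,p)$. The unpaired arcs then have weight zero, and the weights of each pair sum to exactly one. So the integral is at most zero. This is \eqref{eq:circle}, since $\gamma(1)=0$.

If $b>0$, put $\beta=e(b)/b$ and $f(x)=e(x)-\beta x$. By Step 1, $f\le0$ on $[0,b]$, and $f$ is nonnegative and nondecreasing on $[b,1/2]$. Consequently
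\begin{equation}\label{eq:mono}
f(y)\le f(x)\qquad\text{whenever }0\le y\le x\text{ and }x\in[b,1/2].
\end{equation}
The unpaired arcs contribute at most zero to $\int f(y(s))\,ds$. Consider a pair with weights $y\ge y'$, and let $x=\max\{y,1/2\}\in[1/2,1-b]$. Either $y=x$ or $y<x=1/2$, and in both cases $y'\le1-x$. By \eqref{eq:mono}, $f(y)\le f(x)$ and $f(y')\le f(1-x)$. Hence
\[
f(y)+f(y')\le f(x)+f(1-x)=-\gamma(x)-\beta .
\]
Integrating over $s\in(0,p)$ and adding $\int\beta y(s)\,ds=\beta p$ proves \eqref{eq:circle}.

\emph{Step 3: averaging.} Take the $U_i$ independent and uniform. For each $s$, $y(s)$ has the law of $\sum_ia_iX_i$. So the left side of \eqref{eq:circle} has expectation $\Psi(a)$, and $\Psi(a)\le0$.

Now let $p<1/2$ and $\max_ia_i\le1-\varepsilon$. Draw indices $i,j$ independently from $a$. The points $U_i$ and $U_j$ are at circular distance greater than $p$ with probability $(1-\sum_ra_r^2)(1-2p)\ge\varepsilon(1-2p)$. Given all the points, this event requires $U_i$ or $U_j$ to lie outside the heaviest arc, so it has conditional probability at most $2(1-y_0)$. With $\tau=\varepsilon(1-2p)/4$, we get $\E(1-y_0)\ge2\tau$, and so $\Pr(1-y_0\ge\tau)\ge\tau$. By \eqref{eq:circle}, we may take $\delta=p\tau\min_{[1/2,\,1-\tau]}\gamma>0$.
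\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truth}]
(a) A direct calculation gives $\Psi(x,1-x)=-p(1-p)\gamma(x)$. By the proof of Theorem~\ref{thm:floor}, the list with weights $(x,1-x)$ yields $p+\Psi(x,1-x)$ in every society with the profile. If $\gamma\ge0$, Lemma~\ref{lem:circle} gives $W(0)\le p$, and the one-item list attains $p$.

(b) Define
\[
G(\mu)=\frac1N\sum_ge(\mu_g)=S(\mu)-\frac1N\sum_g\mu_g .
\]
The last term is linear in $\mu$, so its expectation is the same under every policy. The autocrat therefore maximizes $\E G(\mu)$. Full disclosure gives $\E G(\mu)=0$.

Take $\delta$ from Lemma~\ref{lem:circle}, and let $\omega_e$ be a concave, nondecreasing modulus of continuity of $e$. Choose $m\ge2$ and $\eta>0$ with $\eta+2\omega_e(m^{-1/2})\le\varepsilon\delta$. Let $\mathcal E$ be the event that $\|\hat Q_t-F_t\|\le\eta$ for every tuple $t$ of at most $m$ distinct states. By Hoeffding's inequality, applied to each cell of each $\hat Q_t$,
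\[
\Pr(\mathcal E\text{ fails})\le m\,n^m\,2^{m+1}\exp(-2N\eta^24^{-m}).
\]
With $c_0=\eta^24^{-m}$ and $C$ large, this is at most $e^{-c_0N}$ whenever $n\ge2$ and $N\ge C\log n$.

Suppose $\mathcal E$ holds. Fix $\mu$, and let $\hat\mu$ be the empirical distribution of $m$ draws from $\mu$. Then $G(\hat\mu)\le\Psi(\hat\mu)+\eta$. For any function $X:\Theta\to\{0,1\}$, we have $\E|\sum_\theta(\hat\mu(\theta)-\mu(\theta))X(\theta)|\le m^{-1/2}$. Hence $\E G(\hat\mu)$ is within $\omega_e(m^{-1/2})$ of $G(\mu)$, and $\E\Psi(\hat\mu)$ is within $\omega_e(m^{-1/2})$ of $\Psi(\mu)$. By Lemma~\ref{lem:circle},
\begin{equation}\label{eq:G}
G(\mu)\le\Psi(\mu)+\varepsilon\delta\le\varepsilon\delta-\delta\,\mathbf 1\Big\{\max_\theta\mu(\theta)\le1-\varepsilon\Big\}\qquad\text{for all }\mu .
\end{equation}
An optimal policy has $\E G(\mu)\ge0$. So the event in the indicator has probability at most $\varepsilon$.

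(c) Choose $\zeta>0$ so that $\alpha_0=v'(0)-1+\zeta$ and $\alpha_1=1-v'(1)+\zeta$ satisfy $\alpha_0+\alpha_1<0$. Choose $\varepsilon\in(0,1)$ so that
\[
e(u)\le\alpha_0u\quad\text{and}\quad e(1-u)\le\alpha_1u\qquad\text{for }u\in[0,\varepsilon].
\]
Apply part (b) with this $\varepsilon$, taking $\eta$ small enough that $(\alpha_0+\alpha_1)p(1-p)+\eta(|\alpha_0|+|\alpha_1|)<0$. We show that, on $\mathcal E$, $G(\mu)<0$ for every $\mu$ that is not a point mass. This implies that every optimal policy reveals the state.

If $\max_\theta\mu(\theta)\le1-\varepsilon$, then $G(\mu)<0$ by \eqref{eq:G}. Otherwise $\mu=(1-u)\delta_\theta+u\rho$, where $0<u<\varepsilon$ and $\rho(\theta)=0$. A group with $x_g(\theta)=0$ has $\mu_g=u\rho_g$. A group with $x_g(\theta)=1$ has $\mu_g=1-u(1-\rho_g)$. Therefore
\[
G(\mu)\le u\sum_{\theta'\ne\theta}\rho(\theta')\Big[\alpha_0\,\hat Q_{(\theta,\theta')}(0,1)+\alpha_1\,\hat Q_{(\theta,\theta')}(1,0)\Big].
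\]
On $\mathcal E$, both frequencies are within $\eta$ of $p(1-p)$. So every bracket is negative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regimes}]
Let $C$ be as in Theorem~\ref{thm:truth}(c), and take $\kappa<1/C$. Along the sequence of Theorem~\ref{thm:main}, full disclosure is optimal with probability tending to one. Its payoff is the average of all the $x_g(\theta)$, which tends to $p$. So $W(\kappa)=p$. By Corollary~\ref{cor:dist}(a), $W$ is continuous and nondecreasing, and equals $\cav v(p)>p$ for $\kappa\ge H(F)$. Let $\kappa_0$ be the largest $\kappa$ with $W(\kappa)=p$, and let $\kappa_1$ be the smallest $\kappa$ with $W(\kappa)=\cav v(p)$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alonso, R., and O. C\^amara (2016a). Bayesian persuasion with heterogeneous priors. \emph{Journal of Economic Theory} 165.
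\item Alonso, R., and O. C\^amara (2016b). Persuading voters. \emph{American Economic Review} 106.
\item Alth\"ofer, I. (1994). On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra and its Applications} 199.
\item Babichenko, Y., I. Talgam-Cohen, H. Xu, and K. Zabarnyi (2022). Regret-minimizing Bayesian persuasion. \emph{Games and Economic Behavior} 136. arXiv:2105.13870.
\item Carroll, G. (2017). Robustness and separation in multidimensional screening. \emph{Econometrica} 85.
\item Castiglioni, M., A. Celli, and N. Gatti (2020). Public Bayesian persuasion: being almost optimal and almost persuasive. arXiv:2002.05156.
\item Cheng, Y., H. Y. Cheung, S. Dughmi, E. Emamjomeh-Zadeh, L. Han, and S.-H. Teng (2015). Mixture selection, mechanism design, and signaling. \emph{FOCS}.
\item Cover, T., and J. Thomas (2006). \emph{Elements of Information Theory}, 2nd ed. Wiley.
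\item Curello, G., and L. Sinander (2026). The comparative statics of persuasion. arXiv:2204.07474.
\item Dughmi, S., and H. Xu (2016). Algorithmic Bayesian persuasion. \emph{STOC}. arXiv:1503.05988.
\item Dughmi, S., and H. Xu (2017). Algorithmic persuasion with no externalities. \emph{ACM Conference on Economics and Computation}.
\item El Gamal, A., and Y.-H. Kim (2011). \emph{Network Information Theory}. Cambridge University Press.
\item Farrell, J., and R. Gibbons (1989). Cheap talk with two audiences. \emph{American Economic Review} 79.
\item Fokkink, R., L. Meester, and C. Pelekis (2020). Optimizing stakes in simultaneous bets. arXiv:2002.06804.
\item Gehlbach, S., and K. Sonin (2014). Government control of the media. \emph{Journal of Public Economics} 118.
\item Gitmez, A. A., and P. Molavi (2022). Informational autocrats, diverse societies. arXiv:2203.12698.
\item Goltsman, M., and G. Pavlov (2011). How to talk to multiple audiences. \emph{Games and Economic Behavior} 72.
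\item Guriev, S., and D. Treisman (2019). Informational autocrats. \emph{Journal of Economic Perspectives} 33.
\item Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.
\item Katona, G. O. H. (1972). A simple proof of the Erd\H{o}s--Chao Ko--Rado theorem. \emph{Journal of Combinatorial Theory, Series B} 13.
\item Kolotilin, A., T. Mylovanov, and A. Zapechelnyuk (2022). Censorship as optimal persuasion. \emph{Theoretical Economics} 17.
\item Le Treust, M., and T. Tomala (2019). Persuasion with limited communication capacity. \emph{Journal of Economic Theory} 184. arXiv:1711.04474.
\item Liggett, T. M. (1977). Extensions of the Erd\H{o}s--Ko--Rado theorem and a statistical application. \emph{Journal of Combinatorial Theory, Series A} 23.
\item Liu, J., M. H. Yassaee, and S. Verd\'u (2019). Sharp bounds for mutual covering. arXiv:1901.00179.
\item Paul, C., and M. Matthews (2016). The Russian ``firehose of falsehood'' propaganda model. RAND Corporation.
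\item Sapiro-Gheiler, E. (2021). Persuasion with ambiguous receiver preferences. arXiv:2109.11536.
\item Watanabe, S. (1960). Information theoretical analysis of multivariate correlation. \emph{IBM Journal of Research and Development} 4.
\item Xu, H. (2020). On the tractability of public persuasion with no externalities. \emph{SODA}. arXiv:1906.07359.
\end{list}

\end{document}
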